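\documentclass{amsart}
\usepackage{amssymb,enumerate}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Fix}{Fix}

\begin{document}


\title[Left ordered groups and local indicability]
{A short proof of Linnell's theorem on left ordered groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Linnell showed that left orderability implies local indicability for the
groups which can be built from piecewise linear homeomorphisms of the
interval and from groups with no nonabelian free subsemigroup.  We give a
short and elementary proof.  It also shows that if such a group lies in a
nontrivial finitely generated left orderable group $F$, then its commutator
subgroup lies in a proper left-relatively convex subgroup of $F$.
\end{abstract}

\maketitle

\section{Introduction} \label{Sintro}

A \emph{left order} on a group is a total order which is invariant under
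left multiplication.  A group is \emph{locally indicable} if each of its
nontrivial finitely generated subgroups maps onto $\mathbb Z$.  Burns and
Hale \cite{burnshale} proved that locally indicable groups are left
orderable.  The converse fails in general \cite{bergman}.  It holds for
solvable groups \cite{chiskrop}, for elementary amenable groups
\cite{linnell99,rhemrolf}, for groups with an ascending normal series whose
factors have no nonabelian free subsemigroup \cite{lmr}, and, by a theorem
of Morris \cite{morris}, for all amenable groups.  Linnell
\cite[conjecture 1.1]{linnell} conjectured that it holds for all groups
without nonabelian free subgroups, and proved it for the following class.

Write $\NS$ for the class of groups with no nonabelian free subsemigroup,
and $\mathcal P$ for the group of increasing piecewise linear
homeomorphisms of $[0,1]$ with finitely many breakpoints.  Let $\mathcal C$
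be the closure of $\NS\cup\{\mathcal P\}$ under subgroups, quotients,
extensions and directed unions.

\begin{Thm}[{Linnell \cite[theorem 1.2]{linnell}}] \label{Tlinnell}
For groups in $\mathcal C$, left orderability and local indicability are
equivalent.
\end{Thm}

Morris's theorem does not cover this, since $\mathcal C$ contains
Thompson's group, which has recently been shown to be nonamenable
\cite{openai,kimlodha}.  Linnell deduces Theorem \ref{Tlinnell} from a
stronger statement \cite[theorem 4.12]{linnell}: if $G\in\mathcal C$ is a
subgroup of a finitely generated left orderable group $F\ne1$, then $F$ has
a proper left-relatively convex subgroup $B$ such that $B\cap G\lhd G$ and
$G/(B\cap G)$ is an extension of a self centralizing torsion free abelian
group by a torsion free abelian group.  We shall prove in Theorem
\ref{Tmain} that $G/(B\cap G)$ can be made torsion free \emph{abelian}.
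This contains Linnell's statement, with the whole of $G/(B\cap G)$ as the
self centralizing subgroup.

Aiming for the sharper conclusion is what shortens the proof.  Call a
subgroup of $F$ small if it is bounded above in some left order on $F$.  We
follow Linnell in factoring out a maximal small normal subgroup $E$ of $G$,
and in letting $G/E$ act on the points fixed by $E$.  The new observation
is that every abelian normal subgroup of $G/E$ is central.  Consequently
$\NS$ and $\mathcal P$ need only be treated modulo a center, and one lemma
on subgroups with disjoint fixed sets deals with both.  This removes the
construction of free subgroups in \cite[lemmas 4.1 and 4.2]{linnell}, and
with it the need to know that $\mathcal C$-groups have no nonabelian free
subgroups.  We also do without actions on $\mathbb R$, the hierarchy of
classes indexed by ordinals, and the lemmas which \cite{linnell} imports
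from \cite{linnell99}.

Several other ingredients are known, though we include their proofs.
Compactness of the space of left orders is due to Ghys and Sikora
\cite{sikora}; it was applied to indicability in \cite{morris}, and Lemma
\ref{Lsmall} is close to the compactness theorem of Antol\'in and Rivas
\cite{antriv}.  Our crossings are a variant of those of Beklaryan and of
Navas and Rivas (see \cite[\S3.1]{antriv}).  Lemma \ref{Lcross}(i) is
Solodov's argument, as in \cite[lemmas 4.3 and 4.4]{linnell}, while Lemma
\ref{Lcross}(ii) is related to a result on commuting groups of Brum, Matte
Bon, Rivas and Triestino \cite[proposition 5.4]{bmrt}.  Lemma \ref{Lpl} is
\cite[lemma 4.7]{linnell}, and its method goes back to Brin and Squier
\cite{brinsquier}.

\section{Notation and Assumed Results} \label{Snotation}

We write $G'$ for the commutator subgroup of $G$, and $x^g=gxg^{-1}$.  A
\emph{section} of a group is a homomorphic image of a subgroup.  A subgroup
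is \emph{left-relatively convex} if it is convex in some left order on the
ambient group.

An \emph{ordered $G$-set} is a nonempty totally ordered set $W$ on which
$G$ acts, not necessarily faithfully, by order preserving permutations.
For $H\leqslant G$, the set of points fixed by all of $H$ is $\Fix(H)$.  We
call $W$ \emph{complete} if every nonempty subset which is bounded above
has a supremum; the same then holds for lower bounds and infima.  Since $G$
preserves suprema and infima, the supremum or infimum of an $H$-orbit, or
of a subset of $\Fix(H)$, belongs to $\Fix(H)$ whenever it exists.  Thus if
$W$ is complete, then so is each nonempty $\Fix(H)$, and if $g$ has no
fixed point, then all $\langle g\rangle$-orbits are unbounded in both
directions.

The left orders on a group $F$ form a closed, and hence compact, subset of
$\{0,1\}^{F\times F}$.  Besides this and the theorem of Burns and Hale, we
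assume only H\"older's theorem \cite[\S3.1]{dnr}: a group is abelian if it
has a total order which is invariant on both sides and is Archimedean, that
is, the powers of each element $u>1$ are unbounded above.  We use it in the
following standard form.

\begin{Lem} \label{Lholder}
A group which acts freely on a complete ordered set $W$, preserving the
order, is abelian.
\end{Lem}
\begin{proof}
If $uw>w$ for one $w\in W$, then the intervals $[u^nw,u^{n+1}w)$,
$n\in\mathbb Z$, cover $W$, so $ux>x$ for all $x\in W$.  Hence the total
order defined by $u<v\Leftrightarrow uw<vw$ does not depend on $w$, and so
it is invariant on both sides.  It is Archimedean because nontrivial
elements have unbounded orbits.
\end{proof}

\section{An Extension Closed Class of Groups} \label{Sclass}

From now on $F\ne1$ is a finitely generated group with a left order
$\prec$.  A point $x$ of an ordered $F$-set determines another left order
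$<_x$ on $F$: put $u<_xv$ if $ux<vx$, or if $ux=vx$ and $u\prec v$.  The
stabilizer of $x$ is convex with respect to $<_x$.

We say that $H\leqslant F$ is \emph{small} if there are a left order $<$ on
$F$ and an element $f\in F$ such that $h<f$ for all $h\in H$.  The trivial
subgroup is small, and so is every subgroup of a small subgroup.

\begin{Lem} \label{Lsmall}
Let $H\leqslant F$.
\begin{enumerate}[\normalfont (i)]
\item Let $S\subseteq F$ be finite.  Suppose that for each finite
$T\subseteq H$ there are $s\in S$ and a point $x$ of some ordered $F$-set
such that $tx<sx$ for all $t\in T$.  Then $H$ is small.
\item If each finitely generated subgroup of $H$ fixes a point, in some
ordered $F$-set, which is not fixed by $F$, then $H$ is small.
\item If $H$ is small, then there is a complete ordered $F$-set $\Omega$ in
which $\Fix(H)\ne\emptyset$ and $\Fix(F)=\emptyset$.
\item A directed union of small subgroups is small.
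\end{enumerate}
\end{Lem}
\begin{proof}
(i) For finite $T\subseteq H$, the left orders in which $\max S$ exceeds
every element of $T$ form a closed set, which is nonempty because it
contains $<_x$.  These sets have the finite intersection property, so some
left order belongs to all of them.

(ii) Let $S=S^{-1}$ be a finite generating set of $F$.  If $F$ does not fix
$x$, then $x<sx$ for some $s\in S$, so (i) applies.

(iii) Take a left order in which $H$ is strictly bounded above, and let
$\Omega$ be the set of nonempty proper initial segments of $F$, ordered by
inclusion.  It is complete, suprema being unions.  The action of $F$ by
left multiplication fixes no point of $\Omega$, whereas $H$ fixes the point
$\{u\in F\mid u\le h\text{ for some }h\in H\}$.

(iv) A finitely generated subgroup of the union is small, so this follows
from (iii) and (ii).
\end{proof}

Let $\mathcal T$ be the class of groups $Q$ with the following property.
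\begin{equation} \label{Eclass} \tag{$*$}
\parbox{0.8\textwidth}{If $N\lhd G\leqslant F$, if $N'$ is small, and if
$G/N$ is isomorphic to a section of $Q$, then $G'$ is small.}
\end{equation}

\begin{Lem} \label{Lclass}
A group belongs to $\mathcal T$ provided that \eqref{Eclass} holds whenever
$G/N$ is a homomorphic image of one of its finitely generated subgroups.
The class $\mathcal T$ is closed under subgroups, quotients, extensions and
directed unions.
\end{Lem}
\begin{proof}
The group $G'$ is the directed union of the groups $G_1'$, where
$N\leqslant G_1\leqslant G$ and $G_1/N$ is finitely generated.  A finitely
generated section of $Q$ is an image of a finitely generated subgroup of
$Q$, so Lemma \ref{Lsmall}(iv) gives the first statement.  Closure under
directed unions follows, and closure under subgroups and quotients is
clear.

Suppose that $R\lhd Q$ with $R,Q/R\in\mathcal T$, and let $N$ and $G$ be as
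in \eqref{Eclass}.  There is $M$ with $N\leqslant M\lhd G$ such that $M/N$
is a section of $R$ and $G/M$ is a section of $Q/R$.  Applying
\eqref{Eclass} twice, we find that $M'$ is small, and then that $G'$ is
small.
\end{proof}

\section{Proof of the Main Theorem} \label{Smain}

Our task is to show that $\mathcal T$ contains $\NS$ and $\mathcal P$.
Suppose that a group acts on an ordered set.  A \emph{crossing} in the
group is a pair $H,K$ of finitely generated subgroups such that $\Fix(H)$
and $\Fix(K)$ are nonempty and disjoint.

\begin{Lem} \label{Lcross}
Let $W$ be a complete ordered $\Gamma$-set, and let $H,K$ be a crossing in
$\Gamma$.
\begin{enumerate}[\normalfont (i)]
\item There are $h\in H$ and $k\in K$ which freely generate a free
semigroup.  In particular, abelian subgroups of $\Gamma$ contain no
crossing.
\item If $C\leqslant\Gamma$ centralizes $H$ and $K$, then
$\Fix(C')\ne\emptyset$.
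\end{enumerate}
\end{Lem}
\begin{proof}
Call an interval $[p,q]$ of $W$ a \emph{bridge} if it meets $\Fix(H)$
exactly in $p$ and meets $\Fix(K)$ exactly in $q$.  After interchanging $H$
and $K$ if necessary, there is a bridge $J=[p,q]$.  Indeed we may choose
$x<y$ with $x\in\Fix(H)$ and $y\in\Fix(K)$, let $p$ be the last point of
$\Fix(H)$ in $[x,y]$, and let $q$ be the first point of $\Fix(K)$ in
$[p,y]$.

(i) As $K$ does not fix $p$, some $k\in K$ satisfies $p<kp<q$.  The infimum
of the orbit $Hq$ lies in $J\cap\Fix(H)$, so it equals $p$.  Hence $hq<kp$
for some $h\in H$, and then $hJ=[p,hq]$ and $kJ=[kp,q]$ are disjoint
subsets of $J$.  Let $u,v$ be distinct positive words in $h,k$.  Once their
common initial segment has been cancelled, either they begin with different
letters or exactly one of them is empty.  In both cases $uJ\ne vJ$.

(ii) Two bridges which meet have the same left endpoint, and hence are
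equal.  Thus the set of bridges is totally ordered.  Only finitely many
bridges lie between two given ones.  For otherwise there would be a bounded
strictly monotone sequence of bridges, and its left and right endpoints
would have a common supremum or infimum, fixed by both $H$ and $K$.
Therefore the ordered set of bridges is isomorphic to an interval of
$\mathbb Z$, and its automorphism group is abelian.  Now $C$ preserves
$\Fix(H)$ and $\Fix(K)$, so it permutes the bridges.  It follows that $C'$
preserves $J$, and so fixes $p$.
\end{proof}

The next lemma is the main step.

\begin{Lem} \label{Lcentral}
Let $G\leqslant F$, let $E$ be maximal among the small normal subgroups of
$G$, and let $Z$ be the center of $\Gamma=G/E$.  Let $M\lhd\Gamma$, and
suppose that one of the following holds.
\begin{enumerate}[\normalfont (i)]
\item $MZ/Z\in\NS$.
\item For each finitely generated $A\leqslant M$, there is $g\in\Gamma$
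with $[A,A^g]\leqslant Z$.
\end{enumerate}
Then $M\leqslant Z$.
\end{Lem}
\begin{proof}
Apply Lemma \ref{Lsmall}(iii) to $E$, and let $W=\Fix(E)\subseteq\Omega$.
This is a complete ordered $\Gamma$-set, and fixed points and crossings
will refer to it.  A subgroup $L\lhd\Gamma$ is trivial if it satisfies
either of the following conditions, because its preimage in $G$ is then
small by Lemma \ref{Lsmall}(ii) or (i) respectively.
\begin{enumerate}[\normalfont (a)]
\item Every finitely generated subgroup of $L$ has a fixed point.
\item There is $g\in\Gamma$ such that for each finite $T\subseteq L$, some
$w\in W$ satisfies $tw<gw$ for all $t\in T$.
\end{enumerate}

We claim that \emph{if $L\lhd\Gamma$ contains no crossing, then $L$ acts
freely and $L\leqslant Z$.}  By induction on their number, finitely many
elements of $L$ which each have a fixed point have a common one.  So the
elements of $L$ with a fixed point form a normal subgroup of $\Gamma$,
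which is trivial by (a).  Thus $L$ acts freely, and it is abelian by Lemma
\ref{Lholder}.  Suppose that $a^g=ab$, where $g\in\Gamma$, $a,b\in L$ and
$b\ne1$.  Then $ga^n=a^nb^ng$ for all $n\in\mathbb Z$.  Let $T\subseteq L$
be finite and let $w\in W$.  Since $b$ has no fixed point, there is
$n\in\mathbb Z$ such that $tw<b^ngw$ for all $t\in T$.  Therefore
\[
t(a^nw)=a^ntw<a^nb^ngw=g(a^nw)\qquad\text{for all }t\in T.
\]
Now (b) gives $L=1$, which contradicts $b\ne1$ and proves the claim.

In view of the claim, it suffices to obtain a contradiction from a crossing
$H,K$ in $M$.

First suppose that (i) holds, and take $h,k$ as in Lemma \ref{Lcross}(i).
There are distinct positive words $u,v$ in $h,k$ which agree modulo $Z$.
Then $uhv=vhu$ and $ukv=vku$ in $\Gamma$, and hence as words.  If $u$ and
$v$ have the same length, this makes them equal.  If, say, $u$ is shorter,
then $v$ begins with both $uh$ and $uk$.  Neither is possible.

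Now suppose that (ii) holds.  Let $A$ be a finitely generated subgroup of
$M$ containing $H$ and $K$, and choose a conjugate $C$ of $A$ with
$[A,C]\leqslant Z$.  If $h\in H\cup K$ and $c\in C$, then $h^c=hz$ for some
$z\in Z$.  The elements $h$ and $h^c$ commute and each has a fixed point,
so they have a common fixed point by Lemma \ref{Lcross}(i).  This point is
fixed by $z$.  But $Z$ is abelian, so it acts freely by the claim, and
hence $z=1$.  Thus $C$ centralizes $H$ and $K$.  By Lemma \ref{Lcross}(ii),
$C'$ has a fixed point, and therefore so does $A'$.  Every finitely
generated subgroup of $M'$ lies in $A'$ for some such $A$, so $M'=1$ by
(a).  This contradicts Lemma \ref{Lcross}(i).
\end{proof}

\begin{Lem} \label{Lpl}
Let $Q\leqslant\mathcal P$ be finitely generated, and let
$\pi\colon Q\to R$ be an epimorphism with $R\ne1$.  Then $R$ has a normal
subgroup $M\ne1$ such that each finitely generated subgroup of $M$ commutes
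elementwise with one of its conjugates in $R$.
\end{Lem}
\begin{proof}
If $R$ is abelian take $M=R$, so assume that $\pi(Q')\ne1$.  The set of
points moved by $Q$ has finitely many components.  Each is a $Q$-invariant
open interval, which we call an \emph{orbital}.  The one-sided slopes at
the endpoints of an orbital are homomorphisms from $Q$ to an abelian group,
so every element of $Q'$ is the identity near these endpoints.  For a union
$U$ of orbitals, let $Q_U\lhd Q$ consist of the elements of $Q'$ which are
the identity outside $U$.  Choose $U$ minimal subject to
$M=\pi(Q_U)\ne1$, and let $I\subseteq U$ be an orbital.

A finitely generated subgroup of $M$ has the form $\pi(A)$, where
$A\leqslant Q_U$ is finitely generated.  The points of $I$ moved by $A$ lie
in some $[c,d]\subset I$.  Since $Q$ fixes no point of $I$, the supremum of
$Qc$ is the right endpoint of $I$, so $qc>d$ for some $q\in Q$.  Then $A$
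and $A^q$ have disjoint supports in $I$, whence
$[A,A^q]\leqslant Q_{U\setminus I}$.  By the minimality of $U$, this
subgroup lies in $\ker\pi$.
\end{proof}

\begin{Thm} \label{Tmain}
Let $F\ne1$ be a finitely generated left orderable group, and let
$G\in\mathcal C$ be a subgroup of $F$.  Then $G'$ is contained in a
left-relatively convex subgroup $B\ne F$ of $F$.  Moreover $B\cap G\lhd G$,
and $G/(B\cap G)$ is torsion free abelian.
\end{Thm}
\begin{proof}
We first show that $\mathcal C\subseteq\mathcal T$.  By Lemma \ref{Lclass},
it is enough to prove that $G_1'$ is small whenever
$N\lhd G_1\leqslant F$, $N'$ is small, and $G_1/N$ is an image of a
finitely generated group $Q$ with $Q\in\NS$ or $Q\leqslant\mathcal P$.  By
Lemma \ref{Lsmall}(iv) and Zorn's lemma, $N'$ lies in a maximal small
normal subgroup $E$ of $G_1$.  Let $Z$ be the center of $\Gamma=G_1/E$.
The normal subgroup $NE/E$ is abelian, so it lies in $Z$ by Lemma
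\ref{Lcentral}(i).  Hence $\Gamma/Z$ is an image of $Q$.

If $Q\in\NS$, then $\Gamma/Z\in\NS$, and Lemma \ref{Lcentral}(i) gives
$\Gamma=Z$.  If $Q\leqslant\mathcal P$ and $\Gamma\ne Z$, then Lemma
\ref{Lpl} provides a nontrivial normal subgroup $M/Z$ of $\Gamma/Z$ such
that $M$ satisfies hypothesis (ii) of Lemma \ref{Lcentral}, and this
contradicts that lemma.  In both cases $\Gamma$ is abelian, so
$G_1'\leqslant E$ is small, as required.

Thus $G\in\mathcal T$, and \eqref{Eclass} with $N=1$ shows that $G'$ is
small.  By Lemma \ref{Lsmall}(iii), $G'$ fixes a point $x$ of an ordered
$F$-set which is not fixed by $F$.  The stabilizer $B$ of $x$ in $F$ is a
proper subgroup, contains $G'$, and is convex with respect to $<_x$.
Finally $G/(B\cap G)$ is torsion free, because $gx\ne x$ implies
$g^nx\ne x$ for all $n\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tlinnell}]
Let $F\ne1$ be a finitely generated subgroup of a left orderable
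$\mathcal C$-group.  Theorem \ref{Tmain} with $G=F$ shows that $F$ has a
nontrivial finitely generated torsion free abelian quotient, so $F$ maps
onto $\mathbb Z$.  The other implication is the theorem of Burns and Hale.
\end{proof}

\end{document}
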